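\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\SL}{\mathrm{SL}_2}
\allowdisplaybreaks

\begin{document}

\title{Constants of the Motion of All Orders for\\ Nondegenerate Second Order Superintegrable Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a superintegrable system with nondegenerate potential on a 3D conformally flat space, the constants of the motion are known through order 6, where the quadratic algebra closes. We determine them in all orders. The results hold for every such 3D system and for every abundant system in dimension $n\ge3$. The algebra of all polynomial constants is the algebra of rotation invariants of $n+1$ vectors in $\C^3$. It has generators of orders 2 and 3 and defining relations of orders 5 and 6, and only its Poisson bracket depends on the system. For $n=3$ the functional relation among the six second order constants is a symmetric $4\times4$ determinant. It has order 8 in the momenta, as Miller expected, with one exception: for the flat isotropic oscillator it has order 6. The description remains complete at each fixed value of the parameters for which the Hamiltonian has no first order symmetry. In particular it gives all Killing tensors of the underlying metrics that have no Killing vector. We also determine the algebra of symmetry operators of the quantum systems.
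\end{abstract}

\noindent\emph{Key words:} superintegrability; quadratic algebra; Killing tensors; invariant theory

\noindent\emph{Mathematics Subject Classification:} 37J35; 70H06; 81R12; 13A50

\section{Introduction and examples}

A second order superintegrable system has $2n-1$ functionally independent constants of the motion that are quadratic in the momenta. Products and Poisson brackets of these give constants of higher order. This paper asks whether there are any others, and which identities they satisfy.

We work with complex analytic functions near a regular point $x=0$, in dimension $n\ge3$. The Hamiltonian is
\[
H=\frac{p^2}{\lambda(x)}+V(x),\qquad p^2=p_1^2+\dots+p_n^2,
\]
and $\{f,g\}=\sum(\partial_{x_j}f\,\partial_{p_j}g-\partial_{p_j}f\,\partial_{x_j}g)$. We make two assumptions.
\begin{itemize}
\item[(N)] \emph{The potential is nondegenerate.} It ranges over the solution space $\mathcal V$ of a system expressing each $V_{ij}-\delta_{ij}V_{11}$ linearly in the first derivatives $V_k$. The values of $V$, $V_k$, $V_{11}$ at a point are arbitrary, so $\dim\mathcal V=n+2$.
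\item[(A)] \emph{The system is abundant.} At each point, every symmetric matrix is the value of a tensor $K(x)$ such that, for each $V\in\mathcal V$, some function $K(p,p)+w(x)$ commutes with $H$.
\end{itemize}
For $n=3$ every superintegrable system satisfying (N) satisfies (A). This is the $5\Rightarrow6$ theorem of Kalnins, Kress and Miller \cite[Theorem 1 and Corollary 1]{Mil}, \cite{KKM3}. For $n>3$, (A) defines the class studied in \cite{KSV1,KSV2}.

Dropping the additive constant, write $V=\sum_{j=1}^{n+1}a_jV^{(j)}$. As in \cite{Mil}, we count order by giving each momentum weight 1 and each parameter $a_j$ weight 2. Let $\mathcal R=\bigoplus\mathcal R_d$ be the algebra of all constants of the motion that are analytic in $x$ and polynomial in $p$ and $a$.

For $n=3$, the papers \cite{Mil,KKM3} find 6, 4, 21 and 56 independent constants of orders 2, 3, 4 and 6, and deduce that the quadratic algebra closes. The quantum version is in \cite{KKM5}. Miller \cite[Section 10]{Mil} observed that the functional relation among the six second order constants appears always to have order 8, and left the proof open. The relation is known for the generic system on the 3-sphere \cite[Section 9.2]{MPW}, from which the other 3D systems arise by limits and St\"ackel transforms \cite{CKP}.

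In higher dimensions, Kress, Sch\"obel and Vollmer \cite{KSV1,KSV2} reduced the existence of abundant systems to an algebraic equation on a cubic form. Vollmer \cite{Vol} constructs those of constant curvature from Frobenius algebras. These works concern the second order constants. The algebra they generate has been studied for particular families, above all for the generic system on the $n$-sphere, where one obtains the higher rank Racah algebra \cite{Ili,DIVV}. The work closest to ours is that of Cramp\'e, Gaboriaud, Poulain d'Andecy and Vinet \cite{CGPV}. They use invariant theory to present the diagonal centralizer of $\mathfrak{sl}_2$ in $U(\mathfrak{sl}_2)^{\otimes N}$ as a quotient of the Racah algebra. To my knowledge there has been no result for general systems beyond order 6, and no general proof that the known constants are all the constants.

We prove the following for every system satisfying (N) and (A).
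\begin{enumerate}
\item $\mathcal R$ is the algebra of $\mathrm{SO}_3$-invariants of $n+1$ vectors (Theorem~\ref{main}).
\item The quadratic algebra closes, with explicit structure equations, and we decide exactly when it is all of $\mathcal R$ (Theorem~\ref{closure}).
\item For $n=3$, Miller's relation is a $4\times4$ determinant, and we find its exact order (Theorem~\ref{eight}).
\item If a single Hamiltonian of the family has no first order symmetry, then all its polynomial constants come from $\mathcal R$, and they satisfy no new relations (Theorem~\ref{fixed}).
\item All of $\mathcal R$ quantizes, and this gives all symmetry operators of the family (Theorem~\ref{quantum}).
\end{enumerate}

Our tool is a normal form, which is a conformal version of the description in \cite{KSV2,Vol}. We derive it in Sections 2 and 3 to keep the paper self-contained. Let $A$ be a \emph{Frobenius algebra} of dimension $n+2$: a commutative associative unital algebra with a linear form $\tau$ such that $\tau(\alpha\beta)$ is nondegenerate. Fix $u\ne0$ in $A$. On the projectivized cone $\tau(X^2)=0$, put
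\begin{equation}\label{model}
ds^2=\tau(uX^{-2})\,\tau(dX^2),\qquad V=\frac{\tau(aX^{-2})}{\tau(uX^{-2})},\qquad a\in A .
\end{equation}
The use of the null cone goes back to B\^ocher and Dirac; see \cite{KKMP,GGK} for its role in superintegrability.

For example, $A=\C^{n+2}$ and $u=(0,\dots,0,1)$ give the generic potential $\sum a_i/X_i^2$ on the sphere. Theorem~\ref{fixed} lists all its polynomial constants whenever at most one of the $n+1$ couplings vanishes. If all components of $u$ are nonzero, it lists all Killing tensors of the metric $(\sum u_i/X_i^2)\sum dX_i^2$ on the cone. The algebra $\C\oplus\C\oplus\C[t]/(t^3)$ with $u=(0,0,t^2)$ gives the first example of \cite{Mil},
\[
V=\frac{a_1}{x^2}+\frac{a_2}{y^2}+a_3(x^2+y^2+4z^2)+a_4z .
\]
Here the theorem applies whenever at most one of $a_1,a_2,a_3$ vanishes and $(a_3,a_4)\neq(0,0)$.

\section{Conformally flat spaces in $n$ dimensions}

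Repeated indices are summed in this section. Put $\mathcal W=\lambda\mathcal V$. By (N), the functions $W\in\mathcal W$ satisfy
\begin{equation}\label{Weq}
W_{ij}=-3c_{ijk}W_k+2q_{ij}W+\delta_{ij}\zeta .
\end{equation}
Here $c$ and $q$ are symmetric in $i,j$ and independent of $W$, and $q$ is trace free. The values of $W$, $W_k$, $\zeta$ at a point are arbitrary. Differentiating \eqref{Weq} expresses $\nabla\zeta$ through these quantities, so $c$ and $q$ determine $\mathcal W$.

Along the flow of $\frac12\lambda H=\frac12(p^2+W)$, a second order constant $S=K(p,p)+w$ satisfies
\begin{equation}\label{conf}
\dot S=(\rho\cdot p)(p^2+W),
\end{equation}
with $\rho(x)$ independent of $W$. The next lemma uses only \eqref{Weq}, \eqref{conf} and the arbitrariness of $K$ at each point. Its content is in \cite{KSV2}.

\begin{lemma}\label{rigid}
The tensor $c$ can be taken totally symmetric, and then $c(0)$ determines $\mathcal W$. With $(y\circ z)_k=c_{ijk}y_iz_j$, there is a symmetric matrix $\sigma$ such that
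\begin{equation}\label{weyl}
y\circ(z\circ v)-z\circ(y\circ v)+(z\cdot v)\sigma y-(y\cdot v)\sigma z+(z\cdot\sigma v)y-(y\cdot\sigma v)z=0 .
\end{equation}
\end{lemma}

\begin{proof}
Equation \eqref{conf} says that $w_i=K_{ik}W_k+\rho_iW$ and that the cyclic sums of $K_{ij,k}$ and $\delta_{ij}\rho_k$ agree. The coefficients of $W_k$ and $W$ in $w_{ij}=w_{ji}$ give
\begin{align}
K_{ik,j}-K_{jk,i}&=3K_{il}c_{ljk}-3K_{jl}c_{lik}-\rho_i\delta_{jk}+\rho_j\delta_{ik},\label{bd1}\\
\rho_{i,j}-\rho_{j,i}&=2K_{jl}q_{li}-2K_{il}q_{lj}.\label{bd2}
\end{align}
Alternate \eqref{bd1} over $i,j,k$ and take $K=v\otimes v$. The 2-form $v_l(c_{ljk}-c_{lkj})$ then has zero wedge product with $v$, for all $v$. By exactness of the Koszul complex it equals $v\wedge\theta$, with $\theta$ independent of $v$. Subtracting $\delta_{lj}\theta_k$ from $c_{ljk}$ changes only $\zeta$, and makes $c$ totally symmetric.

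Now \eqref{bd1} and the cyclic identity give
\[
(\partial_zK)(v,y)=K(v,y\circ z)+K(y,v\circ z)-2K(z,v\circ y)+(v\cdot y)(\rho\cdot z).
\]
Write $c_z=\partial_zc$. Using \eqref{bd2}, the condition $\partial_z\partial_yK(v,v)=\partial_y\partial_zK(v,v)$ becomes
\begin{equation}\label{int}
K(v,\psi)+K(z,\varphi(v,y))-K(y,\varphi(v,z))=0,
\end{equation}
where
\begin{align*}
\varphi(v,z)&=c_z(v,v)+v^2\,qz+3z\circ(v\circ v)-2v\circ(v\circ z),\\
\psi&=c_z(v,y)-c_y(v,z)+(v\circ y)\circ z-(v\circ z)\circ y .
\end{align*}
This holds for every symmetric $K$. Taking $K$ to be the square of a linear form shows that $\psi\in\mathrm{span}(y,z)$ and $\varphi(v,z)\in\mathrm{span}(v,z)$. The locus $v\wedge z=0$ has codimension at least 2, so
\[
\varphi(v,z)=\mu(v,z)\,v+\nu(v,v)\,z
\]
with $\mu$ bilinear and $\nu$ quadratic.

Take the curl of this equation in $v$, evaluated on $y,y'$. The term $c_z(v,v)$ is a gradient and drops out. The terms quadratic in $c$ give
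\[
8\big[(z\circ y)\cdot(v\circ y')-(z\circ y')\cdot(v\circ y)\big],
\]
and each remaining term contains a Kronecker delta. So this algebraic curvature tensor has zero Weyl part, which is \eqref{weyl}.

Finally, \eqref{int} is a linear system for $(\partial c,q)$ with right side quadratic in $c$. We show that its homogeneous part has only the zero solution. There the curl equation reads $(2qz+\mu(\cdot,z))\wedge v=2z\wedge\nu v$. It forces $\nu=\kappa I$ for a scalar $\kappa$, and $\mu(\cdot,z)=2sz$ with $s=\kappa I-q$. Hence $c_z(v,v)=v^2sz+2(v\cdot sz)v$ and
\[
\psi=(v\cdot y)sz-(v\cdot z)sy+(v\cdot sz)y-(v\cdot sy)z .
\]
Since $\psi\in\mathrm{span}(y,z)$, the matrix $s$ is scalar, so $q=0$ and $\psi=0$. Then \eqref{int} reads $2\kappa[(v\cdot y)K(z,v)-(v\cdot z)K(y,v)]=0$, so $\kappa=0$. Thus $\partial c$ and $q$ are universal quadratic polynomials in $c$, and $c(0)$ determines $c$ and $q$.
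\end{proof}

\section{A normal form on the null cone}

\begin{proposition}\label{nf}
There is a Frobenius algebra $A$ with a basis $1,e_0,e_1,\dots,e_n$, in which the only nonzero pairings are $\tau(1\cdot e_0)=1$ and $\tau(e_i^2)=1$ for $i\ge1$, such that
\[
\mathcal W=\{W_b=\tau(bX^{-2}):b\in A\},\qquad X=1+\sum_{i\geq 1}x_ie_i-\tfrac12x^2e_0 .
\]
\end{proposition}

\begin{proof}
\emph{The algebra.} Give $A=\C1\oplus\C^n\oplus\C e_0$ the stated pairing $\langle\,,\rangle$. With $\circ$ and $\sigma$ taken at $x=0$, define self-adjoint multiplications by $y\in\C^n$:
\[
y1=y,\qquad yz=y\circ z+(y\cdot z)e_0+(y\cdot\sigma z)1,\qquad ye_0=\sigma y+(f\cdot y)1 .
\]
The vector $f$ is still free. By \eqref{weyl}, $z(yv)-y(zv)=C(y,v,z)1$ for a tensor $C$ that is skew in $y,z$ and has zero cyclic sum. The vector $f$ contributes $(y\cdot v)(f\cdot z)-(z\cdot v)(f\cdot y)$ to $C$, and we choose it to make $C$ trace free. By self-adjointness, the sum of $\langle v_1v_2,\,v_5(v_3v_4)-v_3(v_4v_5)\rangle$ over cyclic permutations of $v_1,\dots,v_5$ vanishes. That is,
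\[
\sum_{\rm cyc}(v_1\cdot v_2)\,C(v_3,v_4,v_5)=0 .
\]
Contracting $v_1$ with $v_2$ gives $(n-1)C=0$.

The commutator of two multiplications is therefore skew-adjoint and kills a hyperplane, so it is zero. The multiplications thus generate a commutative algebra of self-adjoint operators with cyclic vector $1$. Evaluation at $1$ identifies this algebra with $A$. Put $\tau=\langle\cdot,1\rangle$.

\emph{The potentials.} Let $X_i=\partial_iX=e_i-x_ie_0$. The basis $X,e_0,X_i$ has the same pairings as $1,e_0,e_i$. Put $\kappa=\tau(bX^{-3}e_0)$. Expanding $X_iX_j/X$ in this basis gives
\[
\partial_i\partial_jW_b=-3\sum_k\tau(X_iX_jX_k/X)\,\partial_kW_b+6\tau(X_iX_je_0/X)\,W_b+8\delta_{ij}\kappa .
\]
The numbers $W_b$, $-\frac12\partial_kW_b$, $\kappa$ are the coordinates of $bX^{-3}$, so they are arbitrary. Hence the $W_b$ satisfy \eqref{Weq}, with the given $c(0)$.

\emph{The symmetries.} Put $P=\sum p_iX_i$. The flow of $\frac12(p^2+W_b)$ is
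\begin{equation}\label{flow}
\dot X=P,\qquad \dot P=bX^{-3}-\kappa X-(p^2+W_b)e_0 .
\end{equation}
Define
\begin{equation}\label{triple}
Q=X^2,\qquad D=XP,\qquad M=P^2+bX^{-2}.
\end{equation}
Then $QM-D^2=b$, $\tau(Q)=\tau(D)=0$ and $\tau(M)=p^2+W_b$.

The group $\SL$ acts on triples $J=(Q,D,M)$ as on binary quadratic forms. Its generators are
\[
\xi=2D\cdot\partial_Q+M\cdot\partial_D,\qquad \eta=Q\cdot\partial_D+2D\cdot\partial_M,\qquad Q\cdot\partial_Q-M\cdot\partial_M .
\]
Apart from its last term, \eqref{flow} gives $\dot Q=2D$, $\dot D=M-\kappa Q$, $\dot M=-2\kappa D$. So it moves $J$ along $\xi-\kappa\eta$. Write $Q_\alpha=\tau(\alpha Q)$, and so on, and let $J_\alpha=(Q_\alpha,D_\alpha,M_\alpha)\in\C^3$. The invariant
\[
G(\alpha,\beta)=D_\alpha D_\beta-\tfrac12(Q_\alpha M_\beta+Q_\beta M_\alpha)
\]
therefore satisfies \eqref{conf}. At a given point, $\alpha=X_i/X$ and $\beta=X_j/X$ give $G=p_ip_j$, so $K$ is arbitrary. Lemma~\ref{rigid} now applies to both families and shows that they coincide.
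\end{proof}

Define $u$ by $\lambda=W_u$, and let $a$ range over a complement of $\C u$ in $A$. Then $H=(p^2+W_a)/W_u$. This is \eqref{model}, which does not depend on the parametrization of the cone.

\section{Constants of the motion of all orders}

Let $A_0=\ker\tau$. It has dimension $n+1$, and its dual is $A/\C1$, with basis $e_0,\dots,e_n$. In \eqref{triple} set
\[
b=a-Hu,
\]
as in the St\"ackel transform \cite{BKM}. Then $\tau(M)=0$, and we obtain a map $\iota:(x,p,a)\mapsto J\in A_0^3$. It carries the Hamiltonian vector field of $H$ to a nonzero multiple of $\xi-\kappa\eta$. Besides $G$ we have the invariant $T(\alpha,\beta,\gamma)=\det(J_\alpha,J_\beta,J_\gamma)$.

\begin{theorem}\label{main}
The map $\iota^*:\C[A_0^3]^{\SL}\to\mathcal R$ is an isomorphism of graded algebras. Thus $\mathcal R$ is generated by the second order constants $G$, which are symmetric bilinear on $A/\C1$, and the third order constants $T$, which are alternating trilinear. All relations follow from
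\begin{gather}
\sum_{k=0}^3(-1)^kG(\beta,\alpha_k)\,T(\alpha_0,\dots,\widehat{\alpha_k},\dots,\alpha_3)=0,\label{r5}\\
T(\alpha_1,\alpha_2,\alpha_3)\,T(\beta_1,\beta_2,\beta_3)=-4\det\big(G(\alpha_i,\beta_j)\big).\label{r6}
\end{gather}
\end{theorem}

\begin{proof}
Invariants clearly pull back to constants of the motion. The functions $Q,D,M$ have orders $0,1,2$, and each monomial of an invariant has equal degrees in $Q$ and $M$. So degree corresponds to order.

Consider the Borel subgroup of transformations
\begin{equation}\label{borel}
(Q,D,M)\mapsto\big(sQ,\;D+rQ,\;(M+2rD+r^2Q)/s\big).
\end{equation}
Every $J\in A_0^3$ with $Q$ near $1$ is obtained from a unique point $\iota(x,p,a)$ by a unique such transformation with $s$ near 1. Indeed, $Q=sX(x)^2$ determines $s$ and $x$ analytically. Since $X^2,XX_1,\dots,XX_n$ is a basis of $A_0$, $D$ then determines $r$ and $p$ linearly. Finally $QM-D^2=a-Eu$ determines $a$ and $E$, and $\tau(M)=0$ forces $E=H$. In particular $\iota^*$ is injective.

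Given $F\in\mathcal R$, put $\tilde F(J)=F(x,p,a)$. This function is analytic in $Q$, polynomial in $D$ and $M$, and invariant under \eqref{borel}. On the image of $\iota$ it is also killed by $\xi-\kappa\eta$. Hence all of $\mathfrak{sl}_2$ kills it there, and so everywhere.

Let $F_k$ be the part of $\tilde F$ of degree $k$ in $M$. Then $\xi\tilde F=0$ gives
\[
2D\cdot\partial_QF_k=-M\cdot\partial_DF_{k-1},\qquad F_{-1}=0 .
\]
The operator $D\cdot\partial_Q$ is injective on polynomials of bidegree $(j,l)$ in $(Q-1,D)$ when $j>l$, because it is an $\mathfrak{sl}_2$ lowering operator acting on a positive weight space. So if $F_{k-1}$ is a polynomial, the Taylor series of $F_k$ in $Q-1$ terminates. By induction $\tilde F$ is a polynomial invariant.

The group $\SL$ acts on the vectors $J_{e_0},\dots,J_{e_n}$ as the rotation group of the form $D^2-QM$, whose determinant is $-\frac14$. By the fundamental theorems of invariant theory \cite[Theorems 2.9.A and 2.17.B]{Weyl}, the invariants are generated by $G$ and $T$. Their relations are \eqref{r5}, \eqref{r6} and the vanishing of the $4\times4$ minors of $G$. The last follows from the first two by expanding a minor along a column.
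\end{proof}

By the Cauchy formula, $\dim\mathcal R_d$ is the sum of the dimensions of the irreducible $\mathrm{GL}_{n+1}$-modules indexed by the partitions $d=d_1+d_2+d_3$ with $d_1\equiv d_2\equiv d_3\pmod 2$. In particular $\mathcal R_1=0$ and $\dim\mathcal R_3=\binom{n+1}{3}$. The space $\mathcal R_2$, of dimension $\binom{n+2}{2}$, is spanned by the $n(n+1)/2$ symmetries and the $n+1$ parameters.

\section{Third order constants and the quadratic algebra}

Write $A=\bigoplus A^{(i)}$ as a sum of local algebras, with maximal ideals $\m_i$ and characters $\chi_i$. Put $\epsilon_i=\dim\m_i/\m_i^2$.

\begin{theorem}\label{closure}
The quadratic algebra closes at order $6$. Its structure equations are \eqref{r6} and the polarizations of
\begin{align*}
\{G(\alpha,\alpha),G(\beta,\beta)\}&=4T(\alpha,\beta,\alpha\beta),\\
\{G(\alpha,\alpha),T(\beta,\gamma,\delta)\}&=8\sum_{{\rm cyc}(\beta,\gamma,\delta)}\big[G(\alpha,\gamma)G(\alpha\beta,\delta)-G(\alpha,\delta)G(\alpha\beta,\gamma)\big].
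\end{align*}
It equals $\mathcal R$ if and only if $\epsilon_i\le2$ for all $i$.
\end{theorem}

\begin{proof}
First regard $X,P\in A$ as canonical variables paired by $\tau$, with $b$ constant. The nonzero brackets of the functions \eqref{triple} are
\begin{equation}\label{current}
\{Q_\alpha,D_\beta\}=2Q_{\alpha\beta},\qquad\{D_\alpha,M_\beta\}=2M_{\alpha\beta},\qquad\{Q_\alpha,M_\beta\}=4D_{\alpha\beta}.
\end{equation}
Our phase space is the symplectic reduction at $\tau(Q)=\tau(D)=0$. Invariants commute with both constraints, so their brackets can be computed from \eqref{current}. Replacing the constant $E$ in $b=a-Eu$ by $H$ changes differentials by multiples of $dH$. This does not affect brackets of constants of the motion.

Let $g$ be the bilinear form with $G(\alpha,\beta)=g(J_\alpha,J_\beta)$, and define $\times$ by $g(y\times z,v)=\det(y,z,v)$. Then \eqref{current} gives $\{G(\alpha,\alpha),J_\beta\}=2J_{\alpha\beta}\times J_\alpha$. Both formulas follow, the second by the identity
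\[
g(y\times z,y'\times z')=-4\big[g(y,y')g(z,z')-g(y,z')g(z,y')\big].
\]

By Theorem~\ref{main}, the quadratic algebra is $\mathcal R$ exactly when the elements $T(\alpha,\beta,\alpha\beta)$ span $\mathcal R_3$. A linear form annihilating them is an alternating trilinear form $\omega$ on $A$ with $\omega(1,\cdot,\cdot)=0$ and $\omega(\alpha,\beta,\alpha\beta)=0$. If some $\epsilon_i\ge3$, the determinant of three independent point derivations at $\chi_i$ is a nonzero such form.

Suppose instead that all $\epsilon_i\le2$, so that $A$ is generated by two elements $y_1,y_2$. Polarizing the condition on $\omega$ gives
\[
\omega(z\alpha,\beta,\gamma)-\omega(z,\alpha\beta,\gamma)+\omega(z,\alpha,\beta\gamma)-\omega(z\gamma,\alpha,\beta)=0 .
\]
Subtract the same identity for $(\alpha,\gamma,\beta)$ and add the one for $(\gamma,\alpha,\beta)$. The result is
\[
\omega(z,\alpha\beta,\gamma)=\omega(z\alpha,\beta,\gamma)+\omega(z\beta,\alpha,\gamma).
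\]
Hence $\omega(z,\alpha,\beta)=\omega\big(z\,\partial(\alpha,\beta)/\partial(y_1,y_2),\,y_1,y_2\big)$ for polynomials $\alpha,\beta$ in $y_1,y_2$. Any $z$ can be written $\partial h/\partial y_1$ for a polynomial $h$, and then $\omega(z,y_1,y_2)=\omega(1,h,y_2)=0$. So $\omega=0$.
\end{proof}

For $n=3$, the only Frobenius algebra with some $\epsilon_i\geq3$ is the algebra of the isotropic oscillator, which appears in the next section. This explains the exception in \cite[Corollary 2]{Mil}.

\section{The eighth order relation in three dimensions}

Let $n=3$ and let $G$ denote the matrix $(G(e_i,e_j))_{0\le i,j\le3}$. For $i,j\ge1$ the entry $S_{ij}=G(e_i,e_j)$ equals $p_ip_j$ at $x=0$. These six entries form the standard basis of \cite{Mil}. The other entries are linear in the $S_{ij}$ and the four parameters.

\begin{theorem}\label{eight}
The ideal of polynomial relations among the $S_{ij}$ and the parameters is generated by the irreducible polynomial $\det G$, of weight $8$. Its degree in the $S_{ij}$ is $4$, so that it has order $8$ in the momenta, unless the system is the isotropic oscillator $V=a_4x^2+\sum_{i\le3}a_ix_i$ on flat space. In that case the degree is $3$.
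\end{theorem}

\begin{proof}
The ten entries of $G$ form a basis of $\mathcal R_2$. They are the inner products of four arbitrary vectors in $\C^3$, so $\det G$ generates their relations.

Modulo parameters write $G(e_0,e_i)=\ell_i(S)$ and $G(e_0,e_0)=\ell_0(S)$, and put $\ell=(\ell_1,\ell_2,\ell_3)$. The part of $\det G$ quartic in $S$ is
\[
\ell_0(S)\det S-\ell(S)\cdot\mathrm{adj}(S)\,\ell(S).
\]
Suppose that it vanishes identically. If $S$ has rank 2 and kernel $\C y$, then $\mathrm{adj}\,S$ is a nonzero multiple of $yy^T$, so $y\cdot\ell(S)=0$. By continuity this holds whenever $Sy=0$. Thus $\ell(pp^T)$ is parallel to $p$ for all $p$. It follows that $\ell(S)=-Sv$ for a fixed vector $v$, and then $\ell_0(S)=v\cdot Sv$.

At $x=0$ and $a=0$ we have $S=pp^T$, $Q=1$ and $D=P=\sum p_ie_i$. The definitions of $M$ and $G$ then give
\[
P^2-p^2u/\tau(u)=M=-2\sum_{i\ge1}\ell_i(S)e_i-\ell_0(S)1=2(v\cdot p)P-(v\cdot p)^2 .
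\]
So $y_i=e_i-v_i1$ and $y_0=u/\tau(u)$ satisfy $y_iy_j=\delta_{ij}y_0$. It follows that $y_iy_0=y_0^2=0$. The basis $1,y_0,y_i$ has the same pairings as $1,e_0,e_i$. In the corresponding coordinates $X^{-2}=1-2\sum x_iy_i+4x^2y_0$. Hence $\lambda$ is constant and $\mathcal V$ is spanned by $1,x_i,x^2$.

Conversely, this algebra describes the oscillator. In it $G(y_0,y_0)=-\tau(y_0a)$ and $G(y_0,y_i)=-\frac12\tau(y_ia)$ are the four parameters. So $\det G$ is cubic in the remaining six entries.
\end{proof}

The odd part of $\mathcal R$ is generated by the four $T$'s, and \eqref{r5} makes it a quotient of the cokernel of the matrix $G$. This cokernel is a maximal Cohen--Macaulay module of rank one over the domain $\C[G]/(\det G)$. It is therefore torsion free and equals the odd part. Hence, for $n=3$,
\begin{equation}\label{hilb}
\sum_d\dim\mathcal R_d\;t^d=\frac{1+4t^3-4t^5-t^8}{(1-t^2)^{10}} .
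\end{equation}

\section{Fixed values of the parameters}

A single Hamiltonian $H_a$ of the family may have constants that do not extend to the family, such as $p_1$ for free motion on flat space. Let $\mathcal C_a$ be the algebra of all constants of $H_a$ that are polynomial in $p$. Let $I_a\subset\mathcal R$ be the ideal generated by the parameters minus their values. Call $a$ \emph{admissible} if the components $a^{(i)},u^{(i)}\in A^{(i)}$ satisfy:
\begin{itemize}
\item[(i)] $\chi_i(a)=\chi_i(u)=0$ for at most one $i$;
\item[(ii)] if $\epsilon_i=1$, then $a^{(i)}$ and $u^{(i)}$ are not both in $\m_i^2$;
\item[(iii)] if $\epsilon_i\ge2$, then $a^{(i)}\notin\C u^{(i)}+\m_i^2$.
\end{itemize}
The inadmissible values form a finite union of proper linear subspaces.

\begin{theorem}\label{fixed}
If $a$ is admissible, then specialization gives an isomorphism $\mathcal R/I_a\cong\mathcal C_a$. If $H_a$ has no nonzero constant of the motion linear in the momenta, then $a$ is admissible.
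\end{theorem}

We prove the second statement first.

\begin{lemma}
If $a$ is not admissible, then $H_a$ has a nonzero constant linear in $p$.
\end{lemma}

\begin{proof}
Suppose first that $\dim A/(a,u)\ge2$. Then there are independent $\alpha,\beta\in A$ annihilating $a$ and $u$. By \eqref{flow}, $\tau(\alpha X)\tau(\beta P)-\tau(\beta X)\tau(\alpha P)$ is conserved. It is nonzero because the vectors $X(x)$ span $A$. This covers the failure of (i), of (ii), and of (iii) when $u^{(i)}\in\m_i^2$.

In the remaining case, let $B=A^{(i)}/\m_i^2$. Then $\dim B\geq3$, and in $B$ we have $a=E_0u$ and $u\ne0$. Also $(\chi_i(P)X-\chi_i(X)P)^2=0$ in $B$, so $P^2$ is a linear combination of $X^2$ and $XP$ there. For any three linear forms on $B$, the corresponding $T$ is therefore
\[
(E_0-H)\det(X^2,\,XP,\,uX^{-2}).
\]
The last determinant is thus conserved, and it is linear in $p$.

It remains to choose the forms so that it is nonzero. The algebra $B$ is not Frobenius, so the kernel of $A\to B$ is a nonzero ideal, and $\tau$ does not vanish on it. Hence $A_0$ maps onto $B$. So $Q,D,u/Q$ are independent in $B$ for generic $Q,D\in A_0$. Their determinant is invariant under \eqref{borel}, so for suitable forms it is nonzero on the image of $\iota$.
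\end{proof}

Now let $a$ be admissible. Define
\[
Z=\{J\in A_0^3:\ QM-D^2=a-Eu\ \text{for some }E\in\C\}.
\]
It is cut out by $n+1$ invariant equations. Since $\SL$ is reductive, $\C[Z]^{\SL}=\mathcal R/I_a$.

Let $\Omega\subset A_0$ be the set of invertible $Q$ with $\tau(u/Q)\ne0$. Over $\Omega$ the equations can be solved:
\[
E=\frac{\tau((D^2+a)/Q)}{\tau(u/Q)},\qquad M=\frac{D^2+a-Eu}{Q}.
\]
So the part of $Z$ over $\Omega$ is $\Omega\times A_0$, with coordinates $(Q,D)$. The union $Z^\circ$ of its $\SL$-translates is open, smooth and irreducible, of dimension $2n+2$.

We shall use the following fact. For invertible $Q\in A_0$, the quadratic form $\tau(D^2/Q)$ on $A_0$ has rank $\dim A-2$. Indeed, it is nondegenerate on $A$, and $A_0$ is the orthogonal complement of the null vector $Q$. As $n\ge3$, the quadric
\begin{equation}\label{quadric}
\{D\in A_0:\ \tau((D^2+a)/Q)=0\}
\end{equation}
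is irreducible and is not contained in a hyperplane.

\begin{lemma}\label{codim}
We have $\dim(Z\setminus Z^\circ)\le2n$. Consequently $Z$ is a normal irreducible complete intersection.
\end{lemma}

\begin{proof}
Consider first the points of $Z\setminus Z^\circ$ at which $Q,D,M$ generate the unit ideal. Up to finitely many translations we may assume that $Q$ is invertible. Then $J$ is determined by $Q$ in the hypersurface $\tau(u/Q)=0$, by $D$ in \eqref{quadric}, and by $E$. This gives $2n+1$ dimensions. But the orbit of $\xi$ must stay over the hypersurface. So either $Q$ is a singular point of the reduced hypersurface or $D$ is tangent to it, and each case lowers the dimension.

Now suppose that the ideal $(Q,D,M)$ is proper. In each factor where it is proper, $a^{(i)}-Eu^{(i)}\in\m_i^2$. By (iii) such a factor has the form $\C[t]/(t^j)$. So the ideal is $\theta A$, for one of finitely many $\theta$.

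Fix $\theta$ and $E$, and let $k=\dim A/\theta A\ge1$. The algebra $A'=A/\mathrm{Ann}\,\theta$ is Frobenius for $\tau'=\tau(\theta\,\cdot)$, of dimension $N=n+2-k$. Write $J=\theta J'$. The entries of $J'$ lie in $\ker\tau'$ and generate the unit ideal of $A'$. The element $b'=Q'M'-D'^2$ satisfies $\theta^2b'=a-Eu$. So it lies in an affine space of dimension $l=\dim\theta A/\theta^2A\le k$.

If $N\le2$, the triples $J'$ form a set of dimension at most 3. If $N\ge3$, translate so that $Q'$ is invertible. Then $J'$ is determined by $b'$, by $Q'\in\ker\tau'$, and by $D'$ in a hypersurface of $\ker\tau'$, as in \eqref{quadric}. The dimension is at most
\[
l+(N-1)+(N-2)=2n+1-2k+l\le2n .
\]
This suffices if only one value of $E$ is possible. Otherwise $a^{(i)},u^{(i)}\in\m_i^2$ in each factor where $\theta$ is not invertible. By (ii) these factors are $\C$, so $l=0$. The dimension for fixed $E$ is then at most $2n-1$, and $E$ adds one.

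Every component of $Z$ has dimension at least $2n+2$, so $Z^\circ$ is dense. Thus $Z$ is a complete intersection that is smooth in codimension one. It is normal by Serre's criterion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fixed}]
Let $F\in\mathcal C_a$ have degree $d$ in $p$. As in the proof of Theorem~\ref{main}, it defines a function $\tilde F(Q,D)$ on the part of $Z$ where $Q$ is near $1$. This function is killed by $\mathfrak{sl}_2$ and is a polynomial of degree $d$ in $D$. Its coefficients are homogeneous of degree 0 in $Q$. We must show that $\tilde F\in\C[Z]$. Injectivity is clear, since $Z$ is reduced and irreducible.

\emph{Step 1: the coefficients are algebraic.} We use interpolation along trajectories, an idea of Kruglikov and Matveev \cite{KM}. The flow of $\xi$ is
\[
(Q,D,M)\mapsto(Q+2tD+t^2M,\;D+tM,\;M).
\]
Fix a small $t\ne0$. Since $M(Q,D)$ is even in $D$, the map $D\mapsto Q+2tD+t^2M(Q,D)$ has derivative $2tI$ at $D=0$. Choose small $D_1,\dots,D_m\in A_0$ that form an interpolation set for polynomials of degree at most $d$. Put $Q_k=1+2tD_k+t^2M(1,D_k)$. The equation $Q+2tD+t^2M(Q,D)=Q_k$ has an algebraic solution $D_k(Q)$ with $D_k(1)=D_k$. Then
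\[
\tilde F(Q,D_k(Q))=\tilde F\big(Q_k,\;D_k(Q)+tM(Q,D_k(Q))\big).
\]
The right side is algebraic in $Q$, because $\tilde F(Q_k,\cdot)$ is a polynomial. Cramer's rule now shows that the coefficients of $\tilde F$ are algebraic functions on $\mathbb P(A_0)$.

\emph{Step 2: the coefficients are rational.} Let $\Sigma\subset\mathbb P(A_0)$ be a hypersurface containing the complement of $\Omega$ and the singularities of all branches. Every branch is killed by $\xi$.

Call a component of $\Sigma$ \emph{crossed} if there is $J\in Z$ such that $Q$ is a smooth point of $\Sigma$ on that component and $D$ is transversal to it. In that case the circle $\exp(t\xi)J$, $|t|=\varepsilon$, projects to a meridian of the component, and so do all nearby orbit circles. These circles are closed, they fill an open set, and each branch is constant along them. So the monodromy around a crossed component is trivial.

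A component whose generic point $Q$ is invertible is crossed. Indeed, $D$ is arbitrary if $\tau(u/Q)\ne0$, and ranges over \eqref{quadric} otherwise.

The other components are the hyperplanes $\chi_i(Q)=0$. They are distinct, since $\tau$ vanishes on no nonzero ideal and so is not a combination of two characters. Suppose that $(\chi_i(a),\chi_i(u))\ne(0,0)$, and let $Q$ be generic in this hyperplane. Choose $E$ so that $b=a-Eu$ has $\chi_i(b)\ne0$. Take $(D_0,M_0)=(\sqrt{-b},0)$ in $A^{(i)}$, and $(D_0,M_0)=(0,b/Q)$ in the other factors. For every $y\in A$, the elements
\[
D=D_0+yQ,\qquad M=M_0+2yD_0+y^2Q
\]
satisfy $QM-D^2=b$ and $\chi_i(D)\ne0$. After one such change we may assume $\tau(D_0)=0$. On the hyperplane $\tau(yQ)=0$, the polynomial $\tau(M)$ has linear part $2\tau(yD_0)$. This is nonzero because $D_0\notin\C Q$. So $\tau(M)$ has a zero there, which gives a point of $Z$ with $\chi_i(D)\neq0$. The component is crossed.

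By (i), all components except possibly one hyperplane are crossed. The complement of a hyperplane is simply connected, so the meridians of crossed components generate $\pi_1(\mathbb P(A_0)\setminus\Sigma)$. The coefficients are therefore single valued, and hence rational.

\emph{Step 3: there are no poles.} Now $\tilde F$ is an invariant rational function on the normal variety $Z$. A component of its polar divisor is $\SL$-stable. By Lemma~\ref{codim} it meets $Z^\circ$, and hence $\Omega\times A_0$. There $\tilde F$ is polynomial in $D$, so the component has the form $\Gamma\times A_0$ for a hypersurface $\Gamma\subset\Omega$. But $\xi Q=2D$, so $\xi$ is not tangent to such a set. Hence $\tilde F$ has no poles and lies in $\C[Z]^{\SL}$.
\end{proof}

In particular, for $n=3$ and admissible $a$, the specialization of $\det G$ still generates all relations among the $S_{ij}$.

\begin{corollary}\label{killing}
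Suppose that $a=0$ is admissible, as it is when the metric has no Killing vector. Then the Killing tensors of the metric are generated by those of ranks $2$ and $3$. Their Hilbert series is $(1-t^2)^{n+1}\sum_d\dim\mathcal R_d\,t^d$. For $n=3$, the dimensions in ranks $1,\dots,8$ are $0,6,4,21,20,56,60,125$.
\end{corollary}

\begin{proof}
The Killing tensors form $\mathcal C_0=\mathcal R/I_0$. By Lemma~\ref{codim}, the parameters are a regular sequence in $\C[A_0^3]$. Take invariants in their Koszul complex, and use \eqref{hilb} for $n=3$.
\end{proof}

\section{The quantum systems}

Let $\Delta$ be the flat Laplacian and put
\[
\hat H=\lambda^{-1}(\Delta+W_a).
\]
This operator is conjugate, by $\lambda^{(n-2)/4}$, to the conformal Laplacian of the metric plus $V$. Let $\hat{\mathcal R}$ be the algebra of all differential operators that commute with $\hat H$ and have coefficients analytic in $x$ and polynomial in $a$. We filter it by order, giving $\partial_i$ weight 1 and $a_j$ weight 2. Adjoints are formal and are taken with respect to $\lambda\,dx$.

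\begin{theorem}\label{quantum}
\emph{(a)} We have $\mathrm{gr}\,\hat{\mathcal R}=\mathcal R$. So $\hat{\mathcal R}$ is generated by self-adjoint operators $\hat G$ of order $2$ and skew-adjoint operators $\hat T$ of order $3$, with defining relations of order at most $6$. The operators $[\hat G,\hat G']$ are linear in the $\hat T$. The operators $[\hat G,\hat T]$ and $\hat T\hat T'+\hat T'\hat T$ are symmetrized polynomials in the $\hat G$ of degrees at most $2$ and $3$. For $n=3$, the symmetrized determinant of $\hat G$ equals a symmetrized polynomial of degree at most $3$.

\emph{(b)} For $a$ outside a countable union of proper algebraic subsets, every differential operator commuting with $\hat H_a$ is a specialization of an element of $\hat{\mathcal R}$. Under the hypothesis of Corollary~\ref{killing}, this holds for every $a$.
\end{theorem}

\begin{proof}
(a) The leading symbol of a symmetry commutes with $H$, so $\mathrm{gr}\,\hat{\mathcal R}\subset\mathcal R$. To lift elements of $\mathcal R$ we use the ambient construction of symmetries \cite{East} and the quantum St\"ackel transform \cite{KMP}.

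Let $\nabla$ be the $A$-valued gradient on $A$, and let $\mathrm{tr}\,\alpha$ be the trace of multiplication by $\alpha$. Put
\[
\hat Q_\alpha=\tau(\alpha X^2),\qquad \hat D_\alpha=\tau(\alpha X\nabla)+\tfrac12\mathrm{tr}\,\alpha,\qquad \hat M_\alpha=\tau(\alpha\nabla^2)+\tau(\alpha bX^{-2}).
\]
Direct differentiation gives \eqref{current}, with $\{f,g\}$ replaced by $[\hat g,\hat f]$. In particular $[\hat M_\alpha,\hat M_\beta]=0$, because $[\tau(\alpha\nabla^2),\tau(\beta bX^{-2})]$ depends only on $\alpha\beta$. So the symmetrization $\hat f$ of an invariant polynomial $f$ in $J_{e_0},\dots,J_{e_n}$ commutes with $\hat Q_1$, $\hat D_1$ and $\hat M_1$.

Commuting with $\hat Q_1$ and $\hat D_1$, the operator $\hat f$ acts on homogeneous functions modulo $\tau(X^2)$. We identify these with functions of $x$ by restriction to $X(x)$. Let $f_\pm$ be the resulting operators in homogeneity $\pm1-n/2$. If $\phi$ has homogeneity $-1-n/2$, then $\hat M_1\hat Q_1\phi=\hat Q_1\hat M_1\phi$. So $\hat M_1$ also descends, from homogeneity $1-n/2$ to $-1-n/2$.

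To compute the descended operators, write $X=s1+\sum y_ie_i+re_0$ and extend $\psi(x)$ to $s^{\pm1-n/2}\psi(y/s)$. This shows that $\hat M_1$ descends to $\Delta+W_b$. It also shows that the symbol of $f_+$ is $f$ evaluated on \eqref{triple}. We obtain
\[
(\Delta+W_b)f_+=f_-(\Delta+W_b).
\]
Put $b=a-Eu$ and write $f_+=\sum f_kE^k$. Then $(\hat H-E)f_+=\lambda^{-1}f_-\lambda\,(\hat H-E)$. Write all powers of $E$ on the right and replace $E$ by $\hat H$. The right side becomes zero, and the left side becomes $[\hat H,\sum f_k\hat H^k]$. Thus $\sum f_k\hat H^k$ is a symmetry with symbol $\iota^*f$, and $\mathrm{gr}\,\hat{\mathcal R}=\mathcal R$.

It follows that $\hat{\mathcal R}$ is presented by the commutation relations of lifted generators, together with lifts of \eqref{r5} and \eqref{r6}. The adjoint preserves $\hat{\mathcal R}$ and acts as $(-1)^d$ on $\mathcal R_d$. So the lifts can be chosen self-adjoint or skew-adjoint as stated. By induction on order, every self-adjoint symmetry is a symmetrized polynomial in the $\hat G$, and every skew-adjoint one of order at most 3 is linear in the $\hat T$. This gives the remaining claims.

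(b) Fix $d$. The symmetries of order at most $d$ of all the $\hat H_a$ lie in one finite dimensional space of operators. Indeed, the leading part is a Killing tensor. Each lower part solves an inhomogeneous Killing equation whose right side is linear in the higher parts and affine in $a$. The Killing operator has finite dimensional kernel, so the claim follows by descending induction.

On this space, $[\hat H_a,\cdot\,]=0$ is a finite linear system with coefficients affine in $a$. Where its rank is maximal, Cramer's rule shows that the kernel is spanned by values of polynomial solutions. These are elements of $\hat{\mathcal R}$. Taking all $d$ proves the first claim.

Under the hypothesis of Corollary~\ref{killing}, the principal symbol of a symmetry of $\hat H_a$ of order $d$ is the value at $a=0$ of an element of $\mathcal R_d$. Subtracting the lift of that element, specialized at the given $a$, lowers the order. Induction completes the proof.
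\end{proof}

\section{Discussion and conclusions}

The dimensions 6, 4, 21 and 56 found in \cite{Mil} are the first terms of a Hilbert series that is the same for all nondegenerate 3D systems. The reason, in every dimension, is that the trajectories are conics in $\mathbb P(A_0)$ and the constants of the motion are the $\SL$-invariants of these conics. The multiplication in $A$ enters only through the Poisson bracket and through the position of the parameters and the Hamiltonian in $\mathcal R_2$. One consequence is that a Hamiltonian in such a family cannot have an additional polynomial constant, of any order, unless it has one of first order.

For $n=3$ these results need only the hypotheses of \cite{Mil}. For $n>3$ we have assumed abundance. We have not determined $\mathcal C_a$ for inadmissible $a$, and we do not claim that admissibility is necessary. Nor have we identified the exceptional parameter values in Theorem~\ref{quantum}(b). Systems with degenerate potentials, such as the extended Kepler--Coulomb system, lie outside the present method.

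\end{document}
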